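\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\fpr}{\operatorname{fpr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Permutation characters and minimal genus]{Permutation characters and quotient curves of minimal genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an alternating or symmetric group of large degree, or an almost simple classical group of semilinear transformations of large dimension. Let $G$ act faithfully on a curve $X$ in any characteristic. We prove that the least genus of a quotient $X/M$, where $M$ does not contain the socle, is attained by a natural subgroup such as the stabilizer of a point. Wild ramification is allowed. For classical groups we also show that $g(X/M)-1$ is asymptotic to $(g(X)-1)/|M|$ for all subgroups of large index. For symplectic, unitary and orthogonal groups over any finite field, we prove that the permutation character on totally singular $k$-spaces, with $k$ less than half the Witt index, is contained in that of every irreducible subgroup not containing the socle, unless the subgroup preserves one of five structures.
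\end{abstract}
\subjclass[2020]{Primary 20B15, 14H30; secondary 20C33}
\keywords{permutation characters, classical groups, minimal genus}
\maketitle

\section{Introduction}
Let $H$ and $M$ be subgroups of a finite group $G$. We write $1_H^G\leq 1_M^G$ when each irreducible character occurs in the permutation character $1_M^G$ at least as often as in $1_H^G$. A \emph{$G$-curve} is a smooth connected projective curve $X$, over an algebraically closed field of any characteristic, on which $G$ acts faithfully. Its genus is denoted by $g(X)$. By a \emph{classical group of degree $n$} we mean a group $G$ with $L\unlhd G\leq P\Gamma L(V)$, where $L$ is a simple classical group whose natural module $V$ has dimension $n$ over $\F=\F_s$. When $L$ is not linear, $m$ is the Witt index and $P_k$ is the stabilizer in $G$ of a totally singular $k$-space. The groups $A_n$ and $S_n$ also have \emph{degree} $n$, and for them $L=A_n$.

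In this paper we study two questions about these groups. Which permutation characters contain those of the natural actions? Which quotient of a $G$-curve has the least genus? Our answer to the first question is the following.

\begin{table}[ht]
\centering
\caption{The exceptional structures}\label{tab}
\begin{tabular}{l|c|c|c}\hline
structure preserved by $M$&class&example&orbits\\\hline
an extension field of $\F$&$\C_3$&$Sp_{2a}(q^r)<Sp_{2ar}(q)$&$1$\\
$V_1\oplus V_2$, $\dim V_i=n/2$&$\C_2$&$Sp_m(q)\wr S_2<Sp_{2m}(q)$&$2$\\
$V_1\otimes V_2$, $\dim V_1=2$&$\C_4$&$Sp_2(q)\circ Sp_m(q)<\Omega^+_{2m}(q)$&$2$\\
a subfield of index $2$&$\C_5$&$Sp_{2m}(q)<SU_{2m}(q)$&$2$\\
a quadratic form ($L=Sp_n(2^f)$)&$\C_8$&$O^\pm_{2m}(q)<Sp_{2m}(q)$&$2$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{contain}
There is an absolute constant $n_0$ with the following property. Let $G$ be a symplectic, unitary or orthogonal classical group of degree $n\geq n_0$, and let $M$ be an irreducible subgroup of $G$ not containing $L$. Then $1_{P_k}^G\leq 1_M^G$ for every $k<m/2$, unless $M$ preserves one of the structures in Table \ref{tab}.
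\end{theorem}

\begin{rem}
The last column of Table \ref{tab} gives the number of orbits of the example on singular points. Since $G$ has rank $3$ on these points, containment requires at least three orbits. So no line can be removed from the table, even for $k=1$. We do not assert that containment fails for every subgroup preserving one of these structures.
\end{rem}

The two questions are connected. If $1_H^G\leq 1_M^G$, then $g(X/H)\leq g(X/M)$ for every $G$-curve $X$ \cite[Corollary 8.2]{FGM}. Indeed, $2g(X/H)$ is the dimension of the $H$-fixed space in $\ell$-adic cohomology $H^1(X)$. Even the Jacobian of $X/H$ is an isogeny factor of that of $X/M$ (compare \cite{KR}). The search for the quotient of least genus was the reason for studying containment in \cite{FGM,TV}. Containment cannot complete that search, because of subgroups like those in Table \ref{tab}. We shall compare the genera for these subgroups as well.

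Call a subgroup of $A_n$ or $S_n$ \emph{natural} if it is the stabilizer of a point. Call a subgroup of a classical group \emph{natural} if it is the stabilizer of a point or a hyperplane of $V$, or if $L=Sp_n(q)$ with $q$ even and it is the normalizer of $\Omega_n^\pm(q)$. If $G$ interchanges two $L$-orbits of points, we also admit the stabilizer of an anisotropic $2$-space. This last case needs $L$ orthogonal, $n$ even, $s$ odd and $G\neq L$.

\begin{theorem}\label{minimal}
There is an absolute constant $n_0$ with the following property. Let $G$ be an alternating, symmetric or classical group of degree $n\geq n_0$, and let $M$ be a subgroup not containing $L$. Then $G$ has a natural subgroup $P$ such that $g(X/P)\leq g(X/M)$ for every $G$-curve $X$, in every characteristic.
\end{theorem}

Singular points alone do not suffice. If $X\to X/G$ is unramified, then $g(X/M)-1$ is proportional to $|G:M|$. The least index belongs to a non-singular point in $\Omega_{2m+1}(3)$, and to a quadratic form in $Sp_{2m}(2)$.

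The main step towards Theorem \ref{minimal} is an estimate for all subgroups of large index, maximal or not.

\begin{theorem}\label{asymp}
There are absolute constants $c,C,n_0>0$ with the following property. Let $G$ be an alternating, symmetric or classical group of degree $n\geq n_0$, let $X$ be a $G$-curve, and let $M\leq G$. Then $g(X)\geq 2$, and the following hold.

$(i)$ If $G$ is classical and $N=|L:L\cap M|\geq s^{Cn}$, then
$$(1-N^{-c/n})\frac{g(X)-1}{|M|}\leq g(X/M)-1\leq \frac{g(X)-1}{|M|}.$$
Moreover $g(X/H)<g(X/M)$ for every subgroup $H$ with $|H|\geq 2|M|$.

$(ii)$ If $G$ is $A_n$ or $S_n$ and $|G:M|\geq n^C$, then $g(X/M)-1\geq (g(X)-1)/(n|M|)$. Moreover $g(X/H)<g(X/M)$ for every subgroup $H$ with $|H|>n|M|$.
\end{theorem}

For example, when $m$ is large, $(i)$ gives the genus inequality of \cite{TV} for the subgroups of type $O_a(27)$ in $\Omega_{2m+1}(3)$, where that paper shows that containment fails. A similar estimate holds in bounded rank away from the defining characteristic (Proposition \ref{bounded}). Together these results give the following, which in particular covers all but finitely many simple groups acting on Riemann surfaces.

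\begin{cor}\label{all}
The following holds for all but finitely many non-abelian finite simple groups $G$ and all $G$-curves $X$. If $G$ is alternating or classical of degree at least $n_0$, then the least genus of $X/M$, for $M\neq G$, is attained by a natural subgroup. Otherwise $G$ is of Lie type. If the characteristic of $X$ is then different from that of $G$, the least genus is attained only by subgroups whose index is less than twice the least index of a proper subgroup.
\end{cor}

We leave open the groups of bounded rank acting on curves of their own characteristic, and we have not computed the constants.

Frohardt, Guralnick and Magaard \cite{FGM} used incidence matrices to compare the permutation characters of subspace actions. The case of Theorem \ref{contain} with $k=1$ and $M$ maximal is the subject of work of Aschbacher, Guralnick and Magaard, which we know only from the account in \cite{TV}. Tong-Viet \cite{TV} treated non-singular points for $\Omega_{2m+1}(3)$. Feng and Xiang \cite{FX} studied groups with two orbits on singular points, using primitive prime divisors and the sizes of tight sets and $m$-ovoids \cite{BKLP}. Our Theorem \ref{div} extends this kind of divisibility from points to subspaces. Mnukhin and Siemons \cite{MS} used incidence maps modulo a prime to obtain inequalities between multiplicities for subsets and projective spaces.

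Bounding the genus by fixed point ratios is the method of Guralnick and Thompson \cite{GT}. In characteristic zero, an estimate like Theorem \ref{asymp}$(i)$ for maximal non-subspace subgroups follows from the Hurwitz bound and the work of Liebeck and Shalev \cite{LSh1}; see also \cite{FM}. Neftin and Zieve \cite{NZ} classify the indecomposable coverings of bounded genus and large degree in characteristic zero. In positive characteristic the Hurwitz bound fails, and there the method was developed by Guralnick \cite{Gu}. Proposition \ref{bounded} is essentially his result on groups of bounded rank, and we include a proof for completeness.

Our strategy is as follows. In Section \ref{inc} we show that if a constituent of $1_{P_k}^G$ is missing from $1_M^G$, then $|M|$ is divisible by the whole primitive part of $q^e-1$ for some large $e$. This holds for every subgroup $M$ and does not use the classification of finite simple groups. Section \ref{cont} combines it with Aschbacher's theorem to prove Theorem \ref{contain}. In Section \ref{genus} we replace the Hurwitz bound by a subgroup $Q$ of small index whose normalizer forces $g(X/Q)\geq 2$. We then bound the ramification of $X\to X/M$ by that of $X\to X/Q$, one group element at a time. The necessary fixed point ratios come from the character bounds in \cite{LT,MSP} and are obtained in Section \ref{pre}.

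\section{Preliminaries}\label{pre}
We follow the notation of \cite{KL}. Write $s=q^u$ and $q=p^f$, where $p$ is prime, $u=2$ if $L$ is unitary, and $u=1$ otherwise. Orthogonal groups of odd dimension occur only for $q$ odd. Let $I$ be the full isometry group of $V$, and let $\hat L\leq I$ be the quasi-simple group with image $L$. Then $|I:\hat L|\leq s^2$. In the linear case the form is zero and all subspaces are totally singular. Except in Sections \ref{inc} and \ref{br}, $n$ is assumed to exceed a suitable absolute constant. The symbols $c_0,c_1,\dots$ denote positive absolute constants.

We use the following results.
\begin{itemize}
\item[(F1)] If $L$ is classical, its non-trivial irreducible characters have degree greater than $s^{n/3}$ \cite{LaSe}. Hence its proper subgroups have index greater than $s^{n/3}$. Also $L$ has at most $s^{4n}$ conjugacy classes \cite{LP}.
\item[(F2)] If $L$ is classical, $y\in L$ and $\chi\in\mathrm{Irr}(L)$, then $|\chi(y)|\leq\chi(1)^{1-c_0\log|y^L|/\log|L|}$ \cite[Theorem A]{LT}.
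\item[(F3)] For $x\in S_n$ let $a(x)$ be the larger of $1$ and the number of fixed points of $x$. Then $|\chi(x)|\leq\chi(1)^{1-c_0\log(n/a(x))/\log n}$ for all $\chi\in\mathrm{Irr}(S_n)$ \cite{MSP}. Also $\sum_\chi\chi(1)^{-1}$ is bounded independently of $n$ \cite{LSh2}.
\item[(F4)] (Warning's second theorem.) A solvable system of polynomial equations in $a$ variables over $\F_r$, whose degrees add up to $d$, has at least $r^{a-d}$ solutions.
\end{itemize}

\begin{lem}\label{tuples}
If $1\leq r\leq n/4$, the $\hat L$-orbit of a linearly independent tuple $(v_1,\dots,v_r)$ has at least $s^{rn-5r^2}$ elements.
\end{lem}
\begin{proof}
By Witt's lemma, the orbit of $v_{i+1}$ under the stabilizer in $I$ of $v_1,\dots,v_i$ consists of the solutions outside $\langle v_1,\dots,v_i\rangle$ of at most $i$ linear equations and one quadratic equation. In the unitary case these are $2i$ linear equations and one quadratic equation in $2n$ variables over $\F_q$. By (F4) the orbit has at least $s^{n-i-2}-s^i\geq s^{n-i-3}$ elements. Multiply these bounds and divide by $|I:\hat L|$.
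\end{proof}

Let $G$ be classical and $x\in G$. If $x$ is induced by a linear map with an eigenvalue in $\F$, let $\sigma(x)$ be the least codimension of an eigenspace in $V$. Otherwise put $\sigma(x)=n$. For $\tau<n$, an element with $\sigma(x)\leq\tau$ is induced by a matrix $1+A$ with $A$ of rank at most $\tau$. So there are at most $s^{2\tau n}$ such elements.

\begin{lem}\label{class}
For every $x\in G$ we have $|x^L|\geq s^{\sigma(x)n/168}$.
\end{lem}
\begin{proof}
If $\sigma(x)<42$, use (F1). Otherwise let $j=\lfloor\sigma(x)/42\rfloor$ and lift $x$ to $\hat x\in\Gamma L(V)$. We claim that some tuple $(v_1,v_1\hat x,\dots,v_j,v_j\hat x)$ is linearly independent.

Suppose that such a tuple of length $2i<2j$, with span $Z$, cannot be extended. Then $v\hat x\in Z+\F v$ for all $v\notin Z$. Let $V'$ be a complement to $Z$. Following $\hat x$ by the projection onto $V'$ gives a semilinear map of $V'$ which sends each vector to a multiple of itself. It is non-zero, as $\dim V'>\dim Z$. Hence it is a scalar $\lambda$, and $\hat x$ is linear. Now $\hat x-\lambda$ has rank at most $4i<\sigma(x)$, a contradiction.

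Every $\hat L$-image of our tuple has the form $(w_1,w_1y,\dots,w_j,w_jy)$, where $y$ lifts an element of $x^L$. Lemma \ref{tuples} gives $s^{2jn-20j^2}\leq s^{jn+1}|x^L|$. Thus $|x^L|\geq s^{jn-21j^2}\geq s^{jn/2}$, and $j\geq\sigma(x)/84$.
\end{proof}

For $M\leq G$ let $\fpr_M(x)=|x^G\cap M|/|x^G|$ be the proportion of points of $G/M$ fixed by $x$.

\begin{lem}\label{fprclass}
There are absolute constants $c_1,C_1>0$ such that, if $G$ is classical and $N=|L:L\cap M|\geq s^{C_1n}$, then $\fpr_M(x)\leq N^{-c_1\sigma(x)/n}$ for all $x\in G$.
\end{lem}
\begin{proof}
First let $y\in L$. Each $L$-orbit on $G/M$ has length $N$, and its permutation character contains each $\chi$ at most $\chi(1)$ times. By (F1), the constituents of degree at most $N^{1/4}$ contribute at most $s^{4n}N^{1/2}\leq N^{3/4}$ to the value at $y$. For the others, (F2), Lemma \ref{class} and $|L|\leq s^{n^2}$ give $|\chi(y)|/\chi(1)\leq N^{-c_0\sigma(y)/(672n)}$. Hence
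\begin{equation}\label{inner}
\fpr_M(y)\leq 2N^{-c_2\sigma(y)/n}\qquad(y\in L).
\end{equation}

Now let $1\neq x\in G$, put $\sigma=\sigma(x)$, and choose $h\in L$ uniformly at random. If $x$ fixes a proportion $\pi$ of an $L$-orbit, then the expected proportion of that orbit fixed by both $x$ and $x^h$ is $\pi^2$. So $\fpr_M(x)^2$ is at most the expected value of $\fpr_M(y)$, where $y=x^{-1}x^h\in L$. This element is uniformly distributed on a set of size $|x^L|$. By Lemma \ref{class}, the probability that $\sigma(y)\leq\sigma/672$ is at most $s^{-\sigma n/336}\leq N^{-\sigma/(336n)}$. Applying \eqref{inner} to the other values of $y$, we obtain $\fpr_M(x)^2\leq 3N^{-c_3\sigma/n}$. Since $N^{1/n}\geq 2^{C_1}$, the lemma holds with $c_1=c_3/4$ and $C_1$ large.
\end{proof}

\begin{lem}\label{fpralt}
There are absolute constants $c_4,C_2>0$ such that, if $G$ is $A_n$ or $S_n$ and $|G:M|=n^d$ with $d\geq C_2$, then $\fpr_M(x)\leq(a(x)/n)^{c_4d}+n^{-c_4d}$ for all $x\in G$.
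\end{lem}
\begin{proof}
Put $N=|S_n:M|\geq n^d$. The constituents of $1_M^{S_n}$ of degree at most $N^{1/4}$ contribute at most $N^{3/4}\sum_\chi\chi(1)^{-1}$ to any value. By (F3), $x$ therefore fixes a proportion at most $(a(x)/n)^{c_0d/4}+O(n^{-d/4})$ of $S_n/M$. This proportion is $\fpr_M(x)$ unless $G=A_n$ and the $S_n$-class of $x$ splits. In that case $a(x)=1$ and $\fpr_M(x)$ is at most twice as large. The result follows.
\end{proof}

\section{Incidence maps and the divisibility condition}\label{inc}
In this section $G$ is symplectic, unitary or orthogonal, and $m\geq3$. Let $t+1$ be the number of totally singular $m$-spaces on a given totally singular $(m-1)$-space. Then $t=q^\beta$, where $\beta\in\{0,1,2\}$ if $u=1$ and $\beta\in\{1,3\}$ if $u=2$. Put $[a]=(s^a-1)/(s-1)$. A polar space of rank $r$ with these parameters has $\nu_r=[r](ts^{r-1}+1)$ points, and $\nu_{r+1}=s\nu_r+ts^{2r}+1$.

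Let $\E_k$ be the set of totally singular $k$-spaces, and let $\mathcal F_k$ be the space of real functions on $\E_k$ with the standard inner product. Define $U:\mathcal F_{k-1}\to\mathcal F_k$ by $(U\varphi)(Y)=\sum_{W<Y}\varphi(W)$, and let $D$ be its adjoint. We use the following known decomposition (\cite{St,Ei}; see also \cite[Chapter 4]{Va}). As a module for $I$,
$$\mathcal F_k=\bigoplus A^k_{ij}\qquad(i,j\geq0,\quad i+j\leq k\leq m-i).$$
The summands are absolutely irreducible, and two of them are isomorphic exactly when they have the same label $(i,j)$. The map $U$ carries $A^{k-1}_{ij}$ isomorphically onto $A^k_{ij}$ whenever both exist.

Let $\lambda_k(i,j)$ be the scalar by which $DU$ acts on $A^{k-1}_{ij}$ and $UD$ acts on $A^k_{ij}$. It is zero for $k=i+j$ and for $k=m+1-i$. The formula below is also known. We derive it from a relation of the kind introduced in \cite{Te}.

\begin{lem}\label{eig}
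For $i+j\leq k\leq m+1-i$ we have
\begin{align*}
\lambda_k(i,j)&=s^{i+j}[k-i-j]\,[m+1-k-i]\,(ts^{m-k-j}+1)\\
&=-\frac{(s^k-y_1)(s^k-y_2)(s^k-y_3)}{(s-1)^2s^{2k}},
\end{align*}
where $y_1=s^{i+j}$, $y_2=s^{m+1-i}$ and $y_3=-ts^{m-j}$.
\end{lem}
\begin{proof}
Consider the entries of $DU^2$, $UDU$ and $U^2D$ at $(Y,W)\in\E_k\times\E_{k-1}$. If $W<Y$, they are $(s+1)\nu_{m-k}$, $\nu_{m-k+1}+[k]-1$ and $(s+1)[k-1]$. If $\dim W\cap Y=k-2$, they all equal $s+1$ when $W+Y$ is totally singular, and they are $0$, $1$ and $s+1$ when it is not. All other entries vanish. Hence, on $\mathcal F_{k-1}$,
$$sDU^2-(s+1)UDU+U^2D=\gamma_kU,\qquad\gamma_k=-(s+1)(ts^{2m-2k}+s^{k-1}).$$
So $s\lambda_{k+1}-(s+1)\lambda_k+\lambda_{k-1}=\gamma_k$ for $i+j<k\leq m-i$. The solutions of this recurrence are the sums of $-(s^k+ts^{2m+1-2k})/(s-1)^2$ and a linear combination of $1$ and $s^{-k}$. Such a solution is determined by two of its values. The stated expression is a solution, since $y_1y_2y_3=-ts^{2m+1}$, and it vanishes at $k=i+j$ and $k=m+1-i$.
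\end{proof}

From now on $2k<m$. The values $\lambda_k(i,j)$ and $\lambda_{k+1}(i,j)$ determine the cubic with roots $y_3<0<y_1<y_2$, and so they determine $(i,j)$. Thus the $A^k_{ij}$ are the joint eigenspaces of $UD$ and $DU$. In particular they are $G$-invariant and defined over $\mathbb Q$. By Witt's lemma, $\hat L$ and $I$ have the same orbits on $\E_k\times\E_k$, so these spaces remain absolutely irreducible and inequivalent for $L$. We conclude that
$$1_{P_k}^G=\sum_{i+j\leq k}\chi_{ij},$$
with distinct irreducible characters $\chi_{ij}$ which do not depend on $k$. We say that $(i,j)$ \emph{occurs} for $M$ if $M$ has a non-zero fixed vector in $A^k_{ij}$. Then $1_{P_k}^G\leq1_M^G$ if and only if every label with $i+j\leq k$ occurs.

Call a prime $\ell\neq p$ \emph{$k$-good} if, modulo $\ell$,
$$s^a\not\equiv1\quad(1\leq a\leq k)\qquad\text{and}\qquad ts^a\not\equiv-1\quad(-k\leq a\leq k-2).$$

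\begin{lem}\label{integral}
Let $\ell$ be $k$-good and $\varphi\in\mathcal F_{k-1}$. If the values of $U\varphi$ lie in $\mathbb Z_{(\ell)}$, then so do those of $\varphi$.
\end{lem}
\begin{proof}
Each $W\in\E_{k-1}$ lies in some $Z\in\E_{2k-1}$. On the subspaces of $Z$, the map $U$ from $(k-1)$-spaces to $k$-spaces is given by a square matrix. In the subspace lattice of $Z$, the map $DU-UD$ is the scalar $[2k-1-a]-[a]$ on $a$-spaces. It follows by induction on the dimension that the eigenvalues of $DU$ on $(k-1)$-spaces are $s^a[k-a]^2$ for $0\leq a<k$. So the square matrix is invertible over $\mathbb Z_{(\ell)}$.
\end{proof}

\begin{prop}\label{link}
Let $M\leq G$, let $\ell$ be $k$-good, and suppose that $(i,j)$ occurs for $M$, where $i+j<k$.

$(a)$ If $(k-j,j)$ does not occur, the $\ell$-part of $s^{m+1-k-i}-1$ divides $|M|$.

$(b)$ If $(i,k-i)$ does not occur, the $\ell$-part of $ts^{m-k-j}+1$ divides $|M|$.
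\end{prop}
\begin{proof}
Let $(h_0,k-h_0)$ be the label which does not occur. We may assume that $\ell$ divides the number in question. For $0\leq h\leq k$ put $\mu_h=\lambda_{k+1}(h,k-h)\in\mathbb Z$. By Lemma \ref{eig},
$$\mu_h-\mu_{h'}=s^{m-h-h'}\,\frac{s^{h'}-s^h}{s-1}\,(1+ts^{h+h'-k-1}).$$
For $h\neq h'$ this is prime to $\ell$, because $\ell$ is $k$-good.

Let $y_1,y_2,y_3$ be the roots attached to $(i,j)$. In case $(a)$ we have $y_2\equiv s^k$ modulo $\ell$, so the roots attached to $(h_0,k-h_0)$ are congruent to $y_2,y_1,y_3$. In case $(b)$ we have $y_3\equiv s^k$, and they are congruent to $y_3,y_2,y_1$. In both cases $\lambda_{k+1}(i,j)\equiv\mu_{h_0}$. Therefore the symmetric integer matrix
$$T=\prod_{h\neq h_0}(DU-\mu_h)$$
acts on $A^k_{ij}$ as an integer $\tau$ prime to $\ell$.

Choose a non-zero rational $M$-fixed function $\varphi\in A^{k-1}_{ij}$. Scale it so that $U\varphi$ takes values in $\mathbb Z_{(\ell)}$ and $(U\varphi)(Y)$ is a unit for some $Y\in\E_k$. Let $\mathcal O$ be the $M$-orbit of $Y$ and $1_{\mathcal O}$ its characteristic function. The function $T1_{\mathcal O}$ has no component in $A^k_{h,k-h}$ for $h\neq h_0$, by the definition of $T$. It has none for $h=h_0$ either, since it is fixed by $M$. Hence $T1_{\mathcal O}=U\psi$ for some $\psi$. By Lemma \ref{integral}, both $\varphi$ and $\psi$ take values in $\mathbb Z_{(\ell)}$. Now
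$$\tau\,|\mathcal O|\,(U\varphi)(Y)=\langle U\varphi,T1_{\mathcal O}\rangle=\langle U\varphi,U\psi\rangle=\lambda_k(i,j)\langle\varphi,\psi\rangle.$$
So the $\ell$-part of $\lambda_k(i,j)$ divides $|\mathcal O|$, and hence $|M|$. The result follows from Lemma \ref{eig}, as $\ell\nmid s-1$.
\end{proof}

Let $\Phi_e^*(q)$ be the product of the $\ell$-parts of $q^e-1$ over the primes $\ell$ modulo which $q$ has order $e$.

\begin{theorem}\label{div}
Let $2k<m$ and let $M$ be any subgroup of $G$. If $1_{P_k}^G\not\leq1_M^G$, then $\Phi_e^*(q)$ divides $|M|$ for some $e$ such that either $e\geq um$, or $e$ is odd and $e>m/2$.
\end{theorem}
\begin{proof}
Choose a label $(i,j)$ which does not occur, with $i+j$ minimal. We may assume that $k=i+j$, and $k\geq1$ since $(0,0)$ occurs. In each case below we choose $e\geq3$, and $\ell$ is any prime modulo which $q$ has order $e$. In particular $\ell$ is odd.

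Suppose that $j\geq1$. Put $b=u(m-k)+\beta$ and $e=2b>um$, so that $ts^{m-k}=q^b$. For $|a|\leq k$ we have $|ua|<b$ and $|\beta+ua|<b$. Hence $\ell$ is $k$-good. Apply Proposition \ref{link}$(b)$ to the label $(i,0)$.

Suppose that $j=0$ and $k\geq2$. Choose $i'\in\{0,1\}$ so that $e=m+1-k-i'$ is odd. Then $e>m/2>k$. Modulo $\ell$, the element $s$ has order $e$ and $-1$ is not a power of $q$. Hence $\ell$ is $k$-good. Apply Proposition \ref{link}$(a)$ to the label $(i',0)$.

Finally suppose that $(i,j)=(1,0)$, and put $e=um$. Since $t/s$ is $1$ or $q^{\pm1}$, the prime $\ell$ is $1$-good. Apply Proposition \ref{link}$(a)$ to the label $(0,0)$.
\end{proof}

\section{Character containment for irreducible subgroups}\label{cont}
\subsection{Main hypothesis and notation}
Let $G$ and $M$ be as in Theorem \ref{contain}, and assume that $1_{P_k}^G\not\leq1_M^G$ for some $k<m/2$. Take $e$ from Theorem \ref{div} and put $\Phi=\Phi^*_{fe}(p)$. Then $\Phi$ divides $\Phi^*_e(q)$, and so it divides $|M|$. We have $e>n/5$. Every prime divisor $\ell$ of $\Phi$ is congruent to $1$ modulo $fe$, and $\Phi$ is prime to $2f(s-1)$.

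The value at $p$ of the cyclotomic polynomial of order $fe$ is at least $p^{\phi(fe)}/4$, and it exceeds $\Phi$ by a factor of at most $fe$. Also at most five primes up to $n+2$ are congruent to $1$ modulo $e$, and each divides $(n+2)!$ at most five times. For large $n$ it follows that
\begin{equation}\label{big}
\Phi>2^{\sqrt n}\qquad\text{and}\qquad\Phi\nmid(n+2)!.
\end{equation}

\begin{lem}\label{dim}
Let $r$ be an odd divisor of $f$ and $q_0=q^{1/r}$. Let $J$ be $GU_a(q_0)$ if $u=2$, and a symplectic or orthogonal group of dimension $a$ over $\F_{q_0}$ if $u=1$. If $|J|$ is not prime to $\Phi$, then $a\geq rm>rn/3$.
\end{lem}
\begin{proof}
Let $\ell$ be a common prime divisor. Then $q_0$ has order $re$ modulo $\ell$. If $u=1$, then $\ell$ divides $q_0^{2i}-1$ for some $i\leq a/2$. If $u=2$, it divides $q_0^i-(-1)^i$ for some $i\leq a$. In both cases $a\geq re/u$, and $a\geq2re$ if $e$ is odd. Now use the two alternatives for $e$.
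\end{proof}

By Aschbacher's theorem \cite[Theorem 1.2.1]{KL}, either $M$ lies in a member of one of the classes $\C_2,\dots,\C_8$, or $M$ belongs to the class $\mathcal S$. So Theorem \ref{contain} follows from the next two propositions.

\subsection{Subgroups in $\C$}
\begin{prop}
If $M$ lies in a member of one of $\C_2,\dots,\C_8$, then $M$ preserves a structure in Table \ref{tab}.
\end{prop}
\begin{proof}
We use the descriptions in \cite[Chapter 4]{KL}. Factors of the order which divide a power of $2f(s-1)$ may be ignored. The classes $\C_3$ and $\C_8$ are in the table.

In $\C_2$, suppose that there are $b\geq3$ summands. They are non-degenerate and of dimension at most $n/3$. By Lemma \ref{dim}, $\Phi$ divides $b!$, contrary to \eqref{big}. The same argument excludes $\C_7$, where the $b$ tensor factors have dimension at most $\sqrt n$.

In $\C_4$, Lemma \ref{dim} shows that one factor has dimension greater than $n/3$. The other therefore has dimension $2$.

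In $\C_5$, a subfield of odd prime index $r$ gives a group of the same kind over $\F_{q_0}$. Lemma \ref{dim} excludes this, since $rm>n$. So the index is $2$.

In $\C_6$, the remaining part of the order is at most $n^{O(\log n)}$, contrary to \eqref{big}.
\end{proof}

\subsection{Subgroups in $\mathcal S$}
\begin{prop}
The group $M$ does not belong to $\mathcal S$.
\end{prop}
\begin{proof}
Suppose otherwise. Then $M$ is almost simple. Its socle $S$ acts projectively and absolutely irreducibly on $V$, and the representation cannot be written over a proper subfield.

If $S$ is sporadic, or of Lie type in characteristic other than $p$, then $|M|\leq n^{O(\log n)}$ by \cite{LaSe}. If $S=A_a$, then $a\leq n+2$ by \cite[Proposition 5.3.7]{KL}. Both conclusions contradict \eqref{big}.

So $S$ is of Lie type over a field of order $p^{f_0}$. Let $\rho$ be its untwisted rank and put $\tau=\lceil f_0/(uf)\rceil$. Every non-trivial projective representation of $S$ in characteristic $p$ has degree at least $\rho+1$. By \cite[Proposition 5.4.6 and Remark 5.4.7]{KL}, we therefore have $n\geq(\rho+1)^\tau$.

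Let $\ell$ be a prime divisor of $\Phi$. Then $\ell>fn/5>2f\log_2n\geq f_0$ and $\ell>3$. Since $\ell$ divides $|\mathrm{Aut}(S)|$, it divides $|S|$. By the order formulae it divides $p^{f_0d}-1$ for some $d\leq15(\rho+1)$. Hence $fe\leq f_0d$, and
$$n/5<e\leq30\tau(\rho+1).$$
If $\tau\geq2$, the right side is at most $30\sqrt n\log_2n$, which is impossible for large $n$. Thus $\tau=1$, and $S$ is classical with a natural module of dimension $n_1>n/150$.

For large $n_1$, every non-trivial irreducible module of dimension less than $n_1^2/4$ is the natural module up to an automorphism \cite[Proposition 5.4.11]{KL}. So $V$ is the natural module for $S$. The conditions on fields and invariant forms in the definition of $\mathcal S$ \cite[\S1.2]{KL} now force $S=L$, a contradiction.
\end{proof}

\section{The genus of quotient curves}\label{genus}
\subsection{Comparing ramification}
Let $X$ be a $G$-curve. For $1\neq x\in G$, let $w(x)$ be the sum of $v_z(x\pi_z-\pi_z)$ over the fixed points $z$ of $x$, where $\pi_z$ is a uniformizer at $z$. This is a non-negative class function. Put $E=2g(X)-2$, and for $H\leq G$ put
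$$R_H=\sum_{1\neq x\in H}w(x)=\sum_{1\neq x\in G}w(x)\fpr_H(x).$$
The Riemann--Hurwitz formula and Hilbert's formula for the different \cite[Chapter IV]{Se} give, in every characteristic,
\begin{equation}\label{RH}
|H|\,(2g(X/H)-2)=E-R_H.
\end{equation}
In particular $g(X/H)-1\leq(g(X)-1)/|H|$ and $R_G\leq E+2|G|$.

\begin{lem}\label{compare}
Let $Q\leq G$, and suppose that $N_G(Q)/Q$ has a non-abelian simple subgroup which is not isomorphic to any $PSL_2(r)$. Then $g(X)\geq2$. If $\theta,\varepsilon\geq0$ and
$$\fpr_M(x)\leq\theta\fpr_Q(x)+\frac{\varepsilon}{|G:Q|}\qquad\text{for all }x\neq1,$$
then $R_M\leq(\theta+2\varepsilon)E$.
\end{lem}
\begin{proof}
The group $N_G(Q)/Q$ acts faithfully on $X/Q$. A curve of genus $1$ has a solvable automorphism group. By Dickson's theorem, a finite non-abelian simple group acting faithfully on the projective line is some $PSL_2(r)$. Hence $g(X/Q)\geq2$, and \eqref{RH} gives $R_Q\leq E$ and $2|Q|\leq E$. It follows that $R_G\leq E+2|G|\leq2|G:Q|E$. Finally $R_M\leq\theta R_Q+\varepsilon R_G/|G:Q|$.
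\end{proof}

\subsection{Subgroups of large index}
\begin{proof}[Proof of Theorem \ref{asymp}]
$(i)$ Let $W$ be a totally singular $4$-space, and let $Q$ be the subgroup fixing every point of $W$. Then $|G:Q|\leq s^{4n}|P\Gamma L_4(s)|\leq s^{5n}$, and $N_G(Q)/Q$ contains $PSL_4(s)$. So $g(X)\geq2$ by Lemma \ref{compare}.

Let $x\neq1$ and $\sigma=\sigma(x)$. If $\sigma\leq n/2$, we claim that $\fpr_Q(x)\geq s^{-16\sigma}$. Let $V_x$ be an eigenspace of codimension $\sigma$. Then $\fpr_Q(x)$ is at least the probability that a random totally singular $4$-space lies in $V_x$. Choose a basis of the $4$-space one vector at a time. Given $i\leq3$ vectors in $V_x$, there are at most $s^{n-i}$ choices for the next one when $L$ is not linear. By (F4), at least $s^{n-i-\sigma-2}-s^i$ of them lie in $V_x$. So each step succeeds with probability at least $s^{-\sigma-3}$, and this is also clear when $L$ is linear. The claim follows.

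Write $N=s^{dn}$, and take $C\geq\max(C_1,32/c_1)$. Put $\theta=s^{-c_1d/2}$. By Lemma \ref{fprclass}, $\fpr_M(x)\leq s^{-c_1d\sigma}\leq\theta s^{-16\sigma}$. This is at most $\theta\fpr_Q(x)$ if $\sigma\leq n/2$, and at most $\theta/|G:Q|$ otherwise. Lemma \ref{compare} gives
$$R_M\leq3\theta E\leq N^{-c_1/(4n)}E.$$
By \eqref{RH}, the displayed inequalities in $(i)$ hold with $c=c_1/4$. Since $N^{-c/n}<1/2$, the last assertion of $(i)$ follows from $g(X/H)-1\leq(g(X)-1)/|H|$.

$(ii)$ Let $Q$ be the pointwise stabilizer of seven points. Then $|G:Q|\leq n^7$ and $N_G(Q)/Q$ contains $A_7$, so $g(X)\geq2$. Take $C\geq\max(C_2,20/c_4)$. Let $x\neq1$ and $a=a(x)\leq n-2$. If $a\geq12$, then
$$\fpr_Q(x)=\prod_{i=0}^6\frac{a-i}{n-i}\geq\Big(\frac an\Big)^{14}.$$
If $a<12$, then $(a/n)^{20}\leq n^{-10}$. In both cases Lemma \ref{fpralt} yields
$$\fpr_M(x)\leq(1-2/n)\fpr_Q(x)+2n^{-10}.$$
By Lemma \ref{compare}, $R_M\leq(1-2/n+4n^{-3})E\leq(1-1/n)E$. Both assertions now follow from \eqref{RH}.
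\end{proof}

\subsection{The minimal genus}
For stabilizers of small subspaces we use containment. The next lemma is of the same kind as the results of \cite{FGM}.

\begin{lem}\label{small}
Let $G$ be classical, and let $W$ be a subspace with $\dim W\leq n/10$. Let $P$ be the stabilizer of a point of $W$, and suppose that $G=LP$. Then $1_P^G\leq1_{G_W}^G$.
\end{lem}
\begin{proof}
Let $\Omega$ be the $G$-orbit of the point and $\Delta$ that of $W$. Let $T:\mathbb C^\Omega\to\mathbb C^\Delta$ be the incidence map. Then $T^*T$ is a positive multiple of $1+A$, where $A$ is symmetric with zero diagonal. For $\alpha\neq\alpha'$, the entry $A_{\alpha\alpha'}$ is the probability that a random member of $\Delta$ through $\alpha$ contains $\alpha'$.

The row sums of $A$ are at most $s^{n/10}$. The entry $A_{\alpha\alpha'}$ is constant as $\alpha'$ runs over an $L_\alpha$-orbit, and by Lemma \ref{tuples} with $r=2$ such an orbit has at least $s^{n-22}$ points. So $A_{\alpha\alpha'}\leq s^{n/10+22-n}$. Since $\ker T$ is the $(-1)$-eigenspace of $A$ and $|\Omega|\leq s^n$, we obtain
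$$\dim\ker T\leq\operatorname{tr}A^2\leq s^{n/5+22}<s^{n/3}.$$
By (F1), $L$ acts trivially on $\ker T$. As $L$ is transitive on $\Omega$, this kernel consists of constant functions. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Enlarging a subgroup does not increase the genus of the quotient. Every natural subgroup of $LM$ lies in a natural subgroup of $G$, so we may assume that $G=LM$. We may then assume that $M$ is maximal in $G$, and that it is not natural.

Let $G$ be $A_n$ or $S_n$, and let $P$ be a point stabilizer. If $M$ is intransitive, then $(1_P^G,1_M^G)\geq2$, so $1_P^G\leq1_M^G$. If $M$ is transitive, then $|G:M|\geq2^{n/2}$. This follows from the order of a wreath product when $M$ is imprimitive, and from Bochert's bound when it is primitive. Theorem \ref{asymp}$(ii)$ now gives $g(X/P)<g(X/M)$.

Let $G$ be classical. A member of $\mathcal S$ has order at most $\max(s^{3n},(n+2)!)$ by \cite{Li}, and the orders of the geometric subgroups are given in \cite[Chapter 4]{KL}. These show that either $|G:M|\geq s^{c_5n^2}$, or $M$ is the stabilizer of a non-zero proper subspace $W$ of dimension or codimension at most $n/10$.

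In the first case Theorem \ref{asymp}$(i)$ applies to $M$ when $n$ is large. A point stabilizer $P$ has index less than $s^n$, so $|P|\geq2|M|$ and $g(X/P)<g(X/M)$.

In the second case we may assume that $\dim W\leq n/10$, after passing to $W^\perp$ or, when $L$ is linear, to the dual module. If $W$ contains a singular point, its stabilizer $P$ satisfies $G=LP$. Otherwise $W$ is anisotropic of dimension at most $2$. As $M$ is not natural, $G$ then preserves each $L$-orbit of points, and the stabilizer $P$ of any point of $W$ satisfies $G=LP$. Lemma \ref{small} gives $1_P^G\leq1_M^G$, and so $g(X/P)\leq g(X/M)$.
\end{proof}

\subsection{Groups of bounded rank}\label{br}
\begin{prop}\label{bounded}
Fix $\rho\geq1$ and $\varepsilon>0$. Let $G$ be a simple group of Lie type of rank at most $\rho$ in characteristic $p$, and let $X$ be a $G$-curve in characteristic other than $p$. If $|G|$ is large enough in terms of $\rho$ and $\varepsilon$, then $g(X)\geq2$ and
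$$g(X/M)-1\geq(1-\varepsilon)\frac{g(X)-1}{|M|}$$
for every proper subgroup $M$.
\end{prop}
\begin{proof}
Dickson's theorem and the solvability of automorphism groups in genus $1$ give $E>0$. In what follows, bounded means bounded in terms of $\rho$. We first show that $|G|/E$ is bounded.

Embed $G$ in $GL_b(\overline{\F}_p)$ with $b$ bounded. An inertia group has the form $J=J_1\rtimes T$, with $T$ cyclic and $|J_1|$ prime to $p$. By the theorems of Jordan and of Chermak and Delgado, $J_1$ has a characteristic abelian subgroup $A$ of bounded index. Since $T$ permutes the weight spaces of $A$, we have $|T:C_T(A)|\leq b!$. So the abelian subgroup $AC_T(A)$ has bounded index in $J$, and the irreducible characters of $J$ have bounded degree.

Each positive jump $v$ of the upper ramification filtration $(J^v)$ is the slope of an irreducible character $\psi$ of $J$. The product $v\psi(1)$ is its Swan conductor, which is an integer \cite[Chapter VI]{Se}. Thus all jumps lie in $K^{-1}\mathbb Z$ for a positive integer $K$ depending only on $\rho$. In the upper numbering, \eqref{RH} reads
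$$\frac E{|G|}=2g(X/G)-2+\sum_z\int_{-1}^\infty\Big(1-\frac1{|J_z^v|}\Big)\,dv,$$
where $z$ runs over the branch points. Hence
$$KE/|G|=K(2g(X/G)-2)+\sum_i(1-1/a_i)$$
for finitely many integers $a_i\geq2$. If such a number is at most $1$, there are at most $4K+2$ terms. These numbers therefore admit no infinite strictly decreasing sequence, as we could pass to a subsequence along which the genus and the number of terms are constant and each $a_i$ is non-decreasing. So the positive ones have a least element, and $|G|/E$ is bounded.

It follows that $R_G/E$ is bounded. By \cite{Gl}, the ratios $|\chi(x)|/\chi(1)$, for $\chi\neq1$ irreducible and $x\neq1$, tend to zero uniformly as the order of the field grows. So does $1/|G:M|$, and hence so does $\fpr_M(x)$. Thus $R_M\leq\varepsilon E$ for large $|G|$, and we apply \eqref{RH}.
\end{proof}

Corollary \ref{all} now follows from the classification of finite simple groups, Theorem \ref{minimal}, and Proposition \ref{bounded} with $\rho=\max(n_0,8)$ and $\varepsilon=1/3$.

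\end{document}
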